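\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\length}{\operatorname{length}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\title[Spheres of revolution with several equators]{Length Spectrum Rigidity of Spheres of Revolution\\ with Several Equators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D25, 37J35, 37C27}

\begin{document}

\begin{abstract}
We remove the assumption of a single equator from the marked length spectrum rigidity theorem of Abbondandolo and Mazzucchelli. Isospectral spheres of revolution always have conjugate geodesic flows on open sets of full measure. The conjugacy extends smoothly to the whole unit tangent bundle if no equator has zero curvature, and continuously if no two equators of odd or infinite order have the same length. We characterize the existence of a continuous extension matching the equators. For analytic metrics, the condition is that finitely many derivatives of the profiles agree. It can fail: there is a one-parameter family of isospectral analytic metrics with three equators whose flows are pairwise not topologically conjugate. Finally, a generic flow is recovered without knowing which equators each closed geodesic crosses.
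\end{abstract}

\maketitle

\section{Introduction}

To what extent do the lengths of the closed geodesics of a surface determine its geodesic flow? In negative curvature, once they are marked by free homotopy classes, they even determine the metric, by Otal~\cite{Ota} and Croke~\cite{Cro}. On the two-sphere, Zoll metrics show that one can only hope to recover the flow up to conjugacy. Here and below, a \emph{conjugacy} is a homeomorphism which intertwines two flows, without any change of time.

Abbondandolo and Mazzucchelli~\cite[Theorem A]{AM} obtained such a result for spheres of revolution with a single equator. They proved that isospectral metrics of this kind have smoothly conjugate flows off the equator, and that a suitable conjugacy extends smoothly if the curvature at the equator is positive, and continuously if it does not vanish to infinite order. In their setting, all the other orbits lie on invariant tori. A second equator creates separatrices, which carry no closed orbit, and the Birkhoff annulus used in their proof is no longer a global section. In this paper, we allow any number of equators, finite or not.

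Let $\RR$ be the set of all smooth rotationally invariant metrics on $S^2$. We write them as
\[
g=\dd\sigma^2+r(\sigma)^2\dd\theta^2,\qquad \sigma\in[0,m],\quad \theta\in S^1=\R/2\pi\mathbb{Z},
\]
with $\sigma=0$ at the south pole. The \emph{profile} $r$ is positive on $(0,m)$ and is the restriction of a smooth odd $2m$-periodic function with $r'(0)=1=-r'(m)$. The metric is analytic if this function is. The \emph{equators} are the parallels which are geodesics, and we identify them with the points of the compact set $E_g=\{r'=0\}\subset(0,m)$. The \emph{order} of an equator $e$ is the order of vanishing of $r-r(e)$ at $e$. It exceeds by two the order of vanishing of the curvature $-r''/r$. We call $e$ \emph{non-degenerate} if its order is two, and \emph{exceptional} if its order is odd or infinite. Two distinct equators are \emph{twins} if they have the same length and no parallel between them is shorter.

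A prime closed geodesic other than an equator or a meridian winds $p\geq1$ times around the axis and meets a non-empty set $Z\subset E_g$ of equators, each of them the same number $2q$ of times. We call $(p,q,Z)$ its \emph{type}, and denote by $\LL_g(p,q,Z)$ the set of lengths of the closed geodesics of this type. Two metrics $g_1,g_2\in\RR$ are \emph{isospectral} if there is an increasing bijection $\iota\colon E_{g_1}\to E_{g_2}$ such that
\[
\LL_{g_1}(p,q,Z)=\LL_{g_2}(p,q,\iota(Z))\qquad\text{for all }p,\ q,\ Z.
\]
For one equator this is the definition of~\cite{AM}, except that we do not record the length of the equator. The effect of forgetting $Z$ and $\iota$ is discussed in Theorem~\ref{thmE}.

We denote by $\phi_g^t$ the geodesic flow on $T_g^1S^2$, by $\alpha_g$ the Hilbert contact form, and by $C_g$ Clairaut's integral. Each equator $e$ lifts to a pair of orbits $\Gamma_e$, and $\Gamma_g$ is the union of all these pairs. Let $\Omega_g$ be the set of unit vectors whose geodesic is neither an equator nor asymptotic to one. It is open and has full measure. If there is only one equator, it is the complement of $\Gamma_g$.

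\begin{maintheorem}\label{thmA}
For any two smooth $($resp.\ analytic$)$ isospectral metrics $g_1,g_2\in\RR$, there is a smooth $($resp.\ analytic$)$ $S^1$-equivariant diffeomorphism $h\colon\Omega_{g_1}\to\Omega_{g_2}$ which satisfies $h^*\alpha_{g_2}=\alpha_{g_1}$, and hence intertwines the geodesic flows. It has the following properties.
\begin{enumerate}[$(i)$]
\item If all the equators of $g_1$ are non-degenerate, then so are those of $g_2$, and $h$ extends to a smooth $($resp.\ analytic$)$ diffeomorphism $T^1_{g_1}S^2\to T^1_{g_2}S^2$.
\item If no two exceptional equators of $g_1$ are twins, then $h$ extends to a conjugacy $T^1_{g_1}S^2\to T^1_{g_2}S^2$. The extension is a smooth $($resp.\ analytic$)$ local diffeomorphism outside $\Gamma_{g_1}$, and also along $\Gamma_e$ for every isolated equator $e$ which is not a degenerate local maximum of the profile.
\end{enumerate}
\end{maintheorem}

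The assumption of (i) defines an open and dense subset of $\RR$, and allows any number of hyperbolic equators of the same length. Degenerate maxima can obstruct smoothness, by~\cite[Proposition 11.1]{AM}. Since there is always a third equator between two twins, (ii) applies to every metric with at most two equators, whatever its curvature. In particular, the isospectral non-conjugate pairs whose existence is left open in~\cite{AM} do not occur with one equator. We shall see that they do occur with three.

The proof starts from a description of isospectrality in terms of the profiles, which extends~\cite[Theorem B]{AM}. A \emph{band} of \emph{level} $c\geq0$ is a connected component of $\{r>c\}$.

\begin{maintheorem}\label{thmB}
Let $g_1,g_2\in\RR$ have profiles $r_i\colon[0,m_i]\to\R$. They are isospectral by means of $\iota$ if and only if $\iota$ extends to an increasing homeomorphism $\chi\colon[0,m_1]\to[0,m_2]$ such that $r_2\circ\chi=r_1$ and $\length(\chi(J))=\length(J)$ for every band $J$ of $r_1$.
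\end{maintheorem}

Next, we identify the information which the spectrum misses in the presence of exceptional twins. If $c\in(0,r(x))$ is a regular value of $r$, consider a geodesic with Clairaut constant $c$ which crosses the parallel $\{\sigma=x\}$. Let $t_g(x,c)$ be the time it takes from a southernmost point to this parallel.

\begin{maintheorem}\label{thmC}
Let $g_1,g_2\in\RR$ be isospectral, with $\chi$ as in Theorem~\ref{thmB}, and assume that $E_{g_1}$ contains no interval. The following are equivalent.
\begin{enumerate}[$(a)$]
\item There is an $S^1$-equivariant conjugacy $T^1_{g_1}S^2\to T^1_{g_2}S^2$ which preserves Clairaut's integral and maps $\Gamma_e$ onto $\Gamma_{\chi(e)}$ for every equator $e$.
\item The map $h$ of Theorem~\ref{thmA} extends to such a conjugacy.
\item For every $x$, the function $c\mapsto t_{g_2}(\chi(x),c)-t_{g_1}(x,c)$ extends continuously to $(0,r_1(x))$.
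\end{enumerate}
If all the equators of $g_1$ have finite order, in particular if $g_1$ is analytic, these conditions are also equivalent to the following one.
\begin{enumerate}[$(a)$]\setcounter{enumi}{3}
\item At every equator $e$ of $g_1$ of odd order $2l+1$, we have $r_2^{(j)}(\chi(e))=r_1^{(j)}(e)$ for all $j\leq3l$.
\end{enumerate}
\end{maintheorem}

These conditions can fail, and then there may be no conjugacy of any kind.

\begin{maintheorem}\label{thmD}
The analytic metrics
\[
g_\varepsilon=\bigl(1+\varepsilon\sin^2x\cos x\bigr)^2\dd x^2+\bigl(\sin x-\tfrac43\sin^3x+\tfrac45\sin^5x\bigr)^2\dd\theta^2,\qquad x\in[0,\pi],
\]
with $\varepsilon\in[0,1]$, have three equators and are isospectral. No two of their geodesic flows are conjugate by a homeomorphism.
\end{maintheorem}

Finally, one may retain only the sets
\[
\LL_g(p,q):=\bigcup_Z\LL_g(p,q,Z).
\]
Since $q$ is the number of north-south oscillations of the geodesic, these data make no reference to the equators, not even to their number.

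\begin{maintheorem}\label{thmE}
There is a $C^\infty$-residual set $\RR_0\subset\RR$, containing every analytic metric whose equators are non-degenerate and have pairwise distinct lengths, for which the following holds. Let $g_1,g_2\in\RR$ satisfy $\LL_{g_1}(p,q)=\LL_{g_2}(p,q)$ for all $p,q$.
\begin{enumerate}[$(i)$]
\item If $g_1$ has only one equator, then so does $g_2$, and hence the two metrics are isospectral.
\item If $g_1\in\RR_0$, then the geodesic flows are conjugate by a smooth $S^1$-equivariant diffeomorphism which pulls $\alpha_{g_2}$ back to $\alpha_{g_1}$.
\end{enumerate}
\end{maintheorem}

No genericity is required of $g_2$. Statement (ii) does not hold for all smooth metrics with non-degenerate equators, see Remark~\ref{r:needed}. We do not know whether it holds for all the analytic ones.

We compare these results with some related work. Henheik, Kaloshin, Li and Vig~\cite{HKLV} prove a rearrangement theorem for Liouville tori, using non-oscillating geodesics. They point out that, with several critical points, the method of~\cite{AM} requires sorting the lengths by interval of oscillation. This is the role of $Z$, and Theorem~\ref{thmE} shows that on the sphere the sorting can generically be recovered. Our genericity condition is close to the one under which Colin de Verdi\`ere~\cite{CdV} separates the wells of a potential in a semiclassical inverse problem. The principle that actions classify a singular integrable system is familiar from Dufour, Molino and Toulet~\cite{DMT} for Morse functions on surfaces, and from~\cite{BGK,KM} for cusps. Our proofs do not use these classification results. Theorem~\ref{thmD} rests on the ratio of the times spent near two singular orbits of the same level. For non-degenerate saddles, such ratios are among the conjugacy invariants of Bolsinov and Fomenko~\cite{BF}.

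\medskip
\noindent{\bf Proof ideas and organization of the paper.} In Section~\ref{s:bands}, we attach an action function to each family of invariant tori. In Section~\ref{s:B}, we prove Theorem~\ref{thmB} with two ideas of~\cite{AM}: the spectrum lists tangent lines to the graph of the action, and the action is an Abel transform. The fact about tangent lines which we need concerns several graphs at once, and is proved in Appendix~\ref{s:app}.

The conjugacy is built in Section~\ref{s:away}. Instead of Birkhoff annuli, we match the vectors at which the geodesics turn. This leads to a closed formula for $h$, in which the divergent times spent near the equators cancel. Its regularity is governed by the displacement $\chi(\sigma)-\sigma$, viewed as a function of $r$ along nested bands. Section~\ref{s:cont} contains the criterion for continuity. In Section~\ref{s:reg}, we show that the regularity of the displacement passes through each minimum of finite order, and deduce Theorem~\ref{thmA}. Section~\ref{s:odd} completes the proof of Theorem~\ref{thmC}. Theorems~\ref{thmD} and~\ref{thmE} are proved in Sections~\ref{s:ex} and~\ref{s:coarse}.

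\section{Bands and action functions}\label{s:bands}

We fix a smooth (resp.\ analytic) metric $g\in\RR$ and drop it from the notation. For the standard facts in the next two paragraphs, see~\cite[Section 2]{AM} or~\cite{ABHS}. Away from the poles, we use coordinates $(\sigma,\theta,\beta)$ on $T^1S^2$, where $\beta$ is the angle with the oriented parallel. Then $\alpha=\sin\beta\,\dd\sigma+r\cos\beta\,\dd\theta$ and $C=r\cos\beta$, and the geodesic equations are
\begin{equation}\label{e:flow}
\dot\sigma=\sin\beta=\pm\sqrt{1-C^2/r^2},\qquad \dot\theta=C/r^2,\qquad \dot\beta=r'\cos\beta/r.
\end{equation}
The rotation of $v$ by an angle $\vartheta$ is written $\vartheta\cdot v$.

If $v\notin\Gamma$, then $\sigma(v)$ lies in the closure of exactly one band $(a,b)$ of level $|C(v)|$, which we call the band of $v$. The geodesic of $v$ sweeps out this band. It turns back at an endpoint which is not an equator, and is asymptotic to an endpoint which is one. We call a band \emph{regular} if neither endpoint is an equator. Thus $\Omega$ is the set of vectors whose band is regular, and is open. Its complement lies in $\{|C|\in r(E)\}$, which has measure zero by the theorems of Sard and Fubini.

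Let $(a,b)$ be a regular band of level $c>0$, and let $x\in[a,b]$. Along a geodesic with $C=c$, the time and the change of longitude from $\sigma=a$ to $\sigma=x$ are
\begin{equation}\label{e:ts}
t(x,c)=\int_a^x\frac{r\,\dd\sigma}{\sqrt{r^2-c^2}},\qquad s(x,c)=\int_a^x\frac{c\,\dd\sigma}{r\sqrt{r^2-c^2}}.
\end{equation}
They satisfy
\begin{equation}\label{e:t-cs}
t(x,c)-c\,s(x,c)=\int_a^x\sqrt{1-c^2/r^2}\,\dd\sigma.
\end{equation}
By~\eqref{e:flow}, the surface of southern turning vectors
\[
P:=\{(\sigma,\theta,\beta)\in\Omega\mid 0<\sigma<m,\ \sin\beta=0,\ r'(\sigma)>0\}
\]
is transverse to the flow and meets every orbit in $\Omega\setminus\{C=0\}$. The first return time to $P$ is $\tau=2t(b,c)$. The first return map is the rotation by $\sgn(C)\Theta$, where $\Theta=2s(b,c)$.

The \emph{label} of a regular band $J$ is the non-empty compact set $Z=J\cap E$. Given a label $Z$, let $z^-<\min Z$ and $z^+>\max Z$ be the points of $E\cup\{0,m\}$ adjacent to it. Then $r'>0$ on $(z^-,\min Z)$ and $r'<0$ on $(\max Z,z^+)$. So the regular bands of positive level with label $Z$ form a nested family $J_Z(c)$, whose level $c$ ranges over
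\[
I_Z=(c_Z^-,c_Z^+),\qquad c_Z^-=\max\{r(z^-),r(z^+)\},\qquad c_Z^+=\min_Zr.
\]
The set $E$ is a label, and is the only one with $c_Z^-=0$. The \emph{action function} of $Z$ is
\[
A_Z\colon I_Z\to(0,2m),\qquad A_Z(c):=2\int_{J_Z(c)}\sqrt{1-c^2/r^2}\,\dd\sigma.
\]

\begin{Lemma}\label{l:action}
Let $Z$ be a label.
\begin{enumerate}[$(i)$]
\item $A_Z$ is smooth $($resp.\ analytic$)$ and decreasing, with $A_Z'=-\Theta$ and $A_Z=\tau-c\,\Theta$.
\item For coprime $p,q$, a number $L$ belongs to $\LL(p,q,Z)$ if and only if the line $y\mapsto(L-2\pi py)/q$ is tangent to the graph of $A_Z$. No other types occur.
\item If $Z$ is a point, then $A_Z\to0$ at $c_Z^+$. In all the other cases, $A_Z'\to-\infty$ at a positive endpoint of $I_Z$.
\item If $A_Z$ is affine, then $g$ has only one equator and $A_Z'=-2\pi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The two identities in (i) follow from differentiation of the integral and from~\eqref{e:t-cs}. The functions $\tau$ and $\Theta$ are smooth (resp.\ analytic) because $P$ is transverse to the flow. The tangent line at $c$ is $y\mapsto\tau(c)-\Theta(c)y$. The geodesics with band $J_Z(c)$ are closed of type $(p,q,Z)$ exactly when $\Theta(c)=2\pi p/q$ with $p,q$ coprime, and then their length is $q\tau(c)$. This gives (ii).

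If $Z$ is a point, then $J_Z(c)$ shrinks to it as $c\uparrow c_Z^+$. At any other positive endpoint $c_*$, the limit of the bands contains a one-sided neighborhood of an equator $e$ with $r(e)=c_*$. As $r^2-c_*^2=O((\sigma-e)^2)$, Fatou's lemma and~\eqref{e:ts} give $\Theta\to+\infty$. This proves (iii). If $A_Z$ is affine, (iii) forces $Z$ to be a point and $c_Z^-=0$, so that $Z=E$. Then $\Theta(c)\to2\pi$ as $c\downarrow0$, by~\cite[Lemma 4.1]{AM}, and (iv) follows.
\end{proof}

Let $A\colon I\to\R$ and $B\colon I'\to\R$ be action functions, possibly of different metrics. We denote by $F(A,B)\subset I\cap I'$ the set of points at which $A-B$ vanishes to infinite order. By Lemma~\ref{l:action}\,(iii), it cannot accumulate at an endpoint of one interval which is interior to the other. Hence
\begin{equation}\label{e:closed}
F(A,B)\text{ is closed in }I\text{ and in }I'.
\end{equation}
In particular, if $A=B$ on $I\cap I'\neq\varnothing$, then $I=I'$.

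We shall use Abel inversion in the following form. Two functions are \emph{equidistributed} if they push the Lebesgue measure forward to the same measure.

\begin{Lemma}\label{l:abel}
Let $J_1$ and $J_2$ be bands of the same level $c_0$ for two profiles $r_1$ and $r_2$. If the integrals $\int_{J_i}\sqrt{(1-c^2/r_i^2)_+}\,\dd\sigma$ agree for all $c>c_0$, then $r_1|_{J_1}$ and $r_2|_{J_2}$ are equidistributed.
\end{Lemma}

\begin{proof}
For $y>c_0$, multiply by $c/\sqrt{c^2-y^2}$ and integrate over $c>y$. The result is $\frac\pi4\int_{J_i}r_i^{-1}(r_i^2-y^2)_+\,\dd\sigma$. Its second distributional derivative with respect to $y^2$ is $\frac\pi4$ times the push-forward of $r_i^{-1}\dd\sigma|_{J_i}$ by $r_i^2$. This measure determines the distribution of $r_i|_{J_i}$.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{s:B}

From now on, the subscript $i$ refers to the metric $g_i$. We first recover the action functions from the spectrum.

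\begin{Lemma}\label{l:equal}
If two action functions $A\colon I\to\R$ and $B\colon I'\to\R$ have the same tangent lines with slope in $2\pi\Q$, then $I=I'$ and $A=B$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l:tangent} and~\eqref{e:closed}, the set $F(A,B)$ contains $\{A''\neq0\}\cup\{B''\neq0\}$. If this union is non-empty, then $A-B$ is affine on $I\cap I'$ and has a zero of infinite order. If it is empty, Lemma~\ref{l:action}\,(iv) shows that both intervals start at $0$ and that both graphs lie on the same line of slope $-2\pi$. In either case $A=B$ on $I\cap I'\neq\varnothing$, and hence $I=I'$.
\end{proof}

Assume that $g_1$ and $g_2$ are isospectral. By Lemma~\ref{l:action}\,(ii) and (iv), the labels are exactly the sets which occur in the type of some closed geodesic. So $\iota$ induces a bijection between the labels, and by Lemma~\ref{l:equal} corresponding labels have the same action function, with the same domain. By Sard's theorem, every equator $e$ lies in regular bands of level arbitrarily close to $r_1(e)$. Therefore $r_1(e)=\sup\{c_Z^+\mid e\in Z\}=r_2(\iota(e))$.

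The increasing bijection $\iota$ matches the components of $[0,m_1]\setminus E_1$ with those of $[0,m_2]\setminus E_2$. On corresponding components, $r_1$ and $r_2$ are strictly monotone with the same boundary values, and there we set $\chi:=r_2^{-1}\circ r_1$. This extends $\iota$ to an increasing bijection, hence to a homeomorphism, with $r_2\circ\chi=r_1$.

Let $J$ be a band of $r_1$ of level $c_0$. If $c>c_0$ is a regular value, then $2\int_J\sqrt{(1-c^2/r_1^2)_+}\,\dd\sigma$ is the sum of the actions of the bands of level $c$ inside $J$. It therefore equals the corresponding integral over $\chi(J)$. By continuity, this holds for every $c>c_0$. By Lemma~\ref{l:abel}, $J$ and $\chi(J)$ have the same length.

Conversely, assume that $\chi$ exists. It maps regular bands to regular bands with corresponding labels. For every band $J$, the sets $J\cap\{r_1>\rho\}$ are disjoint unions of bands, so $r_1|_J$ and $r_2|_{\chi(J)}$ are equidistributed. Thus the action functions agree, and the metrics are isospectral by Lemma~\ref{l:action}\,(ii). Theorem~\ref{thmB} is proved.

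\section{Construction of the conjugacy on the regular tori}\label{s:away}

In Sections~\ref{s:away}--\ref{s:odd}, $g_1$ and $g_2$ are smooth (resp.\ analytic) isospectral metrics and $\chi$ is given by Theorem~\ref{thmB}. We write $r:=r_1$ and $m:=m_1=m_2$. Off $E_1$, the map $\chi$ is a smooth (resp.\ analytic) local diffeomorphism. The displacement $\delta(\sigma):=\chi(\sigma)-\sigma$ is continuous, has total variation at most $2m$, and satisfies
\begin{equation}\label{e:delta}
\delta(a)=\delta(b)\qquad\text{for every band }(a,b).
\end{equation}

Set $\Phi(\sigma,\theta,\beta):=(\chi(\sigma),\theta,\beta)$. This map preserves $C$ and restricts to a diffeomorphism $P_1\to P_2$. Since the action functions agree, it intertwines the return times and the return maps. Hence
\[
h(\phi_1^t(w)):=\phi_2^t(\Phi(w)),\qquad w\in P_1,\ t\in\R,
\]
defines a smooth (resp.\ analytic) equivariant diffeomorphism from $\Omega_1\setminus\{C=0\}$ to $\Omega_2\setminus\{C=0\}$. The form $h^*\alpha_2-\alpha_1$ is flow-invariant and vanishes in the flow direction. It also vanishes on $TP_1$, because $\alpha_i$ restricts to $C\,\dd\theta$ on $P_i$. So $h^*\alpha_2=\alpha_1$.

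The flip $v\mapsto-v$ and the reflection $(\sigma,\theta,\beta)\mapsto(\sigma,-\theta,\pi-\beta)$ preserve $P_i$ and commute with $\Phi$. The first reverses the flows and the second preserves them, so both commute with $h$.

We now derive a formula for $h$. When $x$ lies in the closure of a regular band $(a,b)$ of level $c>0$, put
\[
T(x,c):=t_2(\chi(x),c)-t_1(x,c),\qquad S(x,c):=s_2(\chi(x),c)-s_1(x,c).
\]
These are the integrals~\eqref{e:ts} with $\dd\sigma$ replaced by the signed measure $\dd\delta$. Let $v=(x,\theta,\beta)$ have band $(a,b)$, and suppose first that $\sin\beta\geq0$ and $\cos\beta>0$. Then $v=\phi_1^{t_1}(w)$ for some $w\in P_1$, and $\phi_2^{t_2}(\Phi(w))=S\cdot\Phi(v)$. Using the two symmetries for the other signs, we obtain
\begin{equation}\label{e:h}
h(v)=\widehat S(v)\cdot\phi_2^{-\widehat T(v)}(\Phi(v)),
\end{equation}
where $\widehat T(v):=\sgn(\sin\beta)\,T(x,c)$ and $\widehat S(v):=\sgn(\sin\beta\cos\beta)\,S(x,c)$.

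For $x\in[0,m]$, define $\psi_x\colon[0,\infty)\to\R$ as follows. If $\rho<r(x)$, then $\psi_x(\rho)$ is the common value of $\delta$ at the endpoints of the band of level $\rho$ containing $x$. If $\rho\geq r(x)$, then $\psi_x(\rho):=\delta(x)$. Directly from the definition, if $r$ is strictly monotone between $x$ and $y$, and $r(x)<r(y)$, then
\begin{equation}\label{e:mono}
\psi_x=\psi_y\quad\text{on }[0,r(x)],\qquad\text{and in particular}\qquad\delta(x)=\psi_y(r(x)).
\end{equation}

For $\rho\geq c$, the set $(a,x]\cap\{r>\rho\}$ consists of whole bands and, if $\rho<r(x)$, of the part to the left of $x$ of one more band. By~\eqref{e:delta}, its $\dd\delta$-measure is $\delta(x)-\psi_x(\rho)$. Thus $r$ pushes $\dd\delta|_{(a,x]}$ forward to the Stieltjes measure $\dd\psi_x$ on $(c,r(x)]$. The latter has total variation at most $2m$, and
\begin{equation}\label{e:TS}
T(x,c)=\int_{(c,r(x)]}\frac{\rho\,\dd\psi_x(\rho)}{\sqrt{\rho^2-c^2}},\qquad S(x,c)=\int_{(c,r(x)]}\frac{c\,\dd\psi_x(\rho)}{\rho\sqrt{\rho^2-c^2}}.
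\end{equation}

For $x\in(0,m)$ and small $\rho$, we have $\psi_x=r_2^{-1}-r_1^{-1}$, with the inverses taken near $\sigma=0$. This is an odd function whose derivative vanishes at $0$. Recall that a smooth (resp.\ analytic) even function of $\rho$ is a smooth (resp.\ analytic) function of $\rho^2$, see~\cite{Whi}. So, on any interval starting at $0$ on which it is smooth (resp.\ analytic), $\psi_x$ has the form
\begin{equation}\label{e:k}
\psi(\rho)=\int_0^\rho y^2k(y^2)\,\dd y,\qquad k\text{ smooth (resp.\ analytic)}.
\end{equation}

\begin{Lemma}\label{l:formula}
Let $U$ be open in $[0,m)$. Assume that there is a function $\psi$ of the form~\eqref{e:k} such that $\psi_x=\psi$ on $[0,r(x)]$ for every $x\in U$. Then $h$ extends smoothly $($resp.\ analytically$)$ to $\{\sigma\in U\}\subset T^1_{g_1}S^2$.
\end{Lemma}

\begin{proof}
Put $\xi:=r\sin\beta$. The substitution $\rho^2=\zeta:=C^2+\lambda^2\xi^2$ in~\eqref{e:TS} gives, over $U$,
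\begin{equation}\label{e:smooth}
\chi=\mathrm{id}+\psi\circ r,\qquad\widehat T=\xi\int_0^1\zeta\,k(\zeta)\,\dd\lambda,\qquad\widehat S=C\xi\int_0^1k(\zeta)\,\dd\lambda.
\end{equation}
Away from the south pole, the claim follows from~\eqref{e:h}. Near this pole, the frame $(\partial_\sigma,\partial_\theta/r_i)$ rotated by $-\theta$ is radially parallel, and hence smooth (resp.\ analytic). So $(r_ie^{\mathrm i\theta},\theta-\beta)$ are smooth (resp.\ analytic) coordinates on $T^1_{g_i}S^2$ near the fiber of the pole. In these coordinates $\Phi$ is the identity, and $C+\mathrm i\xi=re^{\mathrm i\theta}e^{-\mathrm i(\theta-\beta)}$ is analytic. Thus~\eqref{e:h} extends there too.
\end{proof}

The lemma applies to $U=[0,\epsilon)$. Every orbit with $C=0$ passes over the south pole, so the identity $h=\phi_2^{-t}\circ h\circ\phi_1^t$ extends $h$ to all of $\Omega_1$. Exchanging the two metrics replaces $h$ by $h^{-1}$, and $T$ and $\psi_x$ by their negatives. Consequently, this extension argument and all those below apply to $h^{-1}$ as well, and the two extensions are inverse to each other by density. This proves the first assertion of Theorem~\ref{thmA}.

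\section{Continuous extension of the conjugacy}\label{s:cont}

In this section, we assume that $E_1$ contains no interval, and prove that conditions (a), (b) and (c) of Theorem~\ref{thmC} are equivalent. Clearly (b) implies (a).

\begin{proof}[Proof that $(a)$ implies $(c)$]
Fix $c_0\in(0,r(x))$, and let $(a,b)$ be the band of level $c_0$ containing $x$. We must show that $T(x,c)$ has a limit as $c\to c_0$ through regular values. If $a$ is not an equator, then $t_1(x,c)$ and $t_2(\chi(x),c)$ are transit times between two transversals, and are continuous at $c_0$. If $b$ is not an equator, the same holds for the transit times $\tau/2-t_i$ to the northern turning point. So we may assume that $a$ and $b$ are both equators.

Let $H$ be a conjugacy as in (a). We pass to the quotients by $S^1$, with coordinates $(\sigma,\beta)$, and keep the same names for the induced maps. Put $v_c^\pm:=(x,\pm\arccos(c/r(x)))$. The orbit of $v_{c_0}^+$ runs from the equilibrium $(a,0)$ to $(b,0)$. Its image under $H$ runs from $(\chi(a),0)$ to $(\chi(b),0)$, and the only such orbit is that of $\Phi(v_{c_0}^+)$. The same holds for $v^-_{c_0}$, with $a$ and $b$ exchanged. Near $\Phi(v^\pm_{c_0})$, the curve $\{\sigma=\chi(x)\}$ is transverse to the flow and is parametrized by $C$. As $H$ preserves $C$, there are continuous functions $u^\pm$ near $c_0$ with
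\[
H(v_c^\pm)=\phi_2^{u^\pm(c)}(\Phi(v_c^\pm)).
\]
For a regular value $c$, we have $v_c^+=\phi_1^{2t_1}(v_c^-)$ and $\Phi(v_c^+)=\phi_2^{2t_2}(\Phi(v_c^-))$, and both orbits have the same minimal period $\tau$. Hence
\[
2t_1(x,c)+u^-(c)-u^+(c)\equiv2t_2(\chi(x),c)\pmod\tau.
\]
As $c\to c_0$, both $2t_1$ and $\tau-2t_1$ tend to $+\infty$, because $v_{c_0}^+$ and $v_{c_0}^-$ lie on different orbits. So both sides of the congruence eventually lie in $(0,\tau)$, and are equal. Thus $2T(x,c)=u^-(c)-u^+(c)$ converges.
\end{proof}

\begin{proof}[Proof that $(c)$ implies $(b)$]
We show that $h$ has a limit at every point of $T^1_{g_1}S^2$, and that this limit is given by $\Phi$ on $\Gamma_1$. Since $\Omega_1$ is dense and the same holds for $h^{-1}$, this proves (b).

For $(y,c)$ near $(x,c_0)$, with $0<c_0<r(x)$, we have
\[
T(y,c)=T(x,c)+\int_x^y\frac{r\,\dd\delta}{\sqrt{r^2-c^2}},\qquad (T-cS)(y,c)=\int_0^y\sqrt{(1-c^2/r^2)_+}\,\dd\delta.
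\]
The second identity follows from~\eqref{e:t-cs}, since whole bands contribute nothing. By (c), $T$ and $S$ extend to continuous functions on $\{(x,c)\mid0<c<r(x)\}$. So~\eqref{e:h} extends $h$ continuously to the vectors with $C\neq0$ and $\sin\beta\neq0$. Every orbit outside $\Omega_1\cup\Gamma_1$ contains such a vector, so $h$ extends continuously to the complement of $\Gamma_1$.

Now let $v_n\in\Omega_1$ converge to $v\in\Gamma_e$. By the two symmetries, we may assume that $c_n:=C(v_n)>0$ and $\sin\beta(v_n)\geq0$. Put $x_n:=\sigma(v_n)$, so that $x_n\to e$ and $c_n\to r(e)$. By the definition of $h$, we have $\sigma(h(v_n))=\chi(y_n)$, where $y_n$ is the point in the closure of the band of $v_n$ with
\begin{equation}\label{e:yn}
t_2(\chi(y_n),c_n)=t_1(x_n,c_n).
\end{equation}

We claim that $y_n\to e$. Otherwise, along a subsequence, some fixed $y$ lies strictly between $x_n$ and $y_n$. Since $r$ is not constant on any interval, we can choose it with $r(y)\neq r(e)$. As $y$ is in the band of $v_n$, we have $r(y)>c_n$, and so $r(y)>r(e)$. By (c), the sequence $T(y,c_n)$ is bounded. By~\eqref{e:yn} and the monotonicity of $t_i$, the number $t_1(x_n,c_n)$ lies between $t_1(y,c_n)$ and $t_2(\chi(y),c_n)$. Therefore
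\[
|t_1(y,c_n)-t_1(x_n,c_n)|\leq|T(y,c_n)|,
\]
and the orbit of $v_n$ reaches $\{\sigma=y\}$ in bounded positive or negative time. This is impossible, because the orbit of $v$ stays on the equator.

So $\sigma(h(v_n))\to\chi(e)$, and $\beta(h(v_n))\to0$ because $h$ preserves $C$. The longitudes of $v_n$ and $h(v_n)$ differ by $\Delta_n:=s_1(x_n,c_n)-s_2(\chi(y_n),c_n)$. By~\eqref{e:t-cs} and~\eqref{e:yn},
\[
c_n\Delta_n=T(x_n,c_n)-c_nS(x_n,c_n)+\int_{x_n}^{y_n}\sqrt{1-c_n^2/r^2}\,\dd\chi.
\]
The integral is bounded by $|\chi(y_n)-\chi(x_n)|$, which tends to zero. Moreover, \eqref{e:TS} gives
\[
|T(x_n,c_n)-c_nS(x_n,c_n)|=\biggl|\int_{(c_n,r(x_n)]}\sqrt{1-c_n^2/\rho^2}\,\dd\psi_{x_n}(\rho)\biggr|\leq2m\sqrt{1-c_n^2/r(x_n)^2}\to0.
\]
Hence $\Delta_n\to0$ and $h(v_n)\to\Phi(v)$.
\end{proof}

\section{Regular extension of the conjugacy}\label{s:reg}

To finish the proof of Theorem~\ref{thmA}, we study the functions $\psi_x$ at the critical values of $r$. Let $\psi$ be defined on a one-sided or two-sided neighborhood of $\rho$. We call it \emph{mild} at $\rho$ if, near $\rho$, it is continuous, is smooth off $\rho$, and satisfies $\psi'(y)=O(|y-\rho|^{-\gamma})$ for some $\gamma\in[0,\frac12)$. This weaker form of regularity will be needed in Section~\ref{s:odd}.

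\begin{Lemma}\label{l:neck}
Let $e$ be a local minimum of $r$ of finite order $2n$, and let $\rho=r(e)$. Write $\delta=\psi_-\circ r$ on one side of $e$ and $\delta=\psi_+\circ r$ on the other, with $\psi_\pm$ defined on $[\rho,\rho+\epsilon)$. If $\psi_-$ is mild at $\rho$, then so is $\psi_+$, and $\chi(e)$ has order $2n$. If $\psi_-$ is smooth $($resp.\ analytic$)$ up to $\rho$, then so is $\psi_+$, with the same Taylor series.
\end{Lemma}

\begin{proof}
On the first side, $\delta'=\psi_-'(r)\,r'=O(|\sigma-e|^{2n-1-2n\gamma})$, and the exponent is positive. So $\chi$ has one-sided derivative $1$ at $e$. As $r_2\circ\chi=r$, the equator $\chi(e)$ is a minimum of order $2n$. There are then smooth (resp.\ analytic) increasing coordinates $z_1$ near $e$ and $z_2$ near $\chi(e)$ with $r_i=\rho+z_i^{2n}$, and necessarily $z_2\circ\chi=z_1$. Thus $\delta=D(z_1)$, where $D$ is smooth (resp.\ analytic) on a full neighborhood of $0$.

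On the two sides, $D'(z)=2nz^{2n-1}\psi_\pm'(\rho+z^{2n})$. By Taylor's formula, a bound for $D'$ by a power of $|z|$ on one side of $0$ holds on the other side too. So $\psi_+$ is mild. If $\psi_-$ is smooth (resp.\ analytic) up to $\rho$, then $D(z)-\psi_-(\rho+z^{2n})$ is smooth (resp.\ analytic) and vanishes on one side of $0$. It is therefore flat at $0$ (resp.\ identically zero). The difference $(\psi_+-\psi_-)(y)$ is this function evaluated on the other side, at $|z|=(y-\rho)^{1/2n}$. Hence it is smooth and flat at $\rho$ (resp.\ zero).
\end{proof}

\begin{Lemma}\label{l:chain}
Let $0<\rho<r(x)$, and let $a$ be an endpoint of the component of $\{r\geq\rho\}$ containing $x$. Assume that the closed interval between $a$ and $x$ contains no equator $e$ of infinite order with $r(e)=\rho$. Then $a$ is a regular point of $r$ or an equator of odd order, so that $\delta=\psi\circ r$ near $a$ for a function $\psi$ defined near $\rho$. If $\psi$ is mild, or smooth $($resp.\ analytic$)$, at $\rho$, then so is $\psi_x$.
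\end{Lemma}

\begin{proof}
Suppose that $a<x$, the other case being symmetric. The zeros of $r-\rho$ in $[a,x]$ have finite order, so they form a finite set $a=e_0<e_1<\dots<e_N$. The function $r-\rho$ changes sign at $e_0$ and has local minima at $e_1,\dots,e_N$.

For $y<\rho$ close to $\rho$, the band of level $y$ containing $x$ starts near $a$, so $\psi_x(y)=\psi(y)$. For $y\geq\rho$ close to $\rho$, each interval $(e_{j-1},e_j)$ contains exactly one band of level $y$. By~\eqref{e:delta}, $\delta$ is the same function of $r$ just to the right of $e_{j-1}$ and just to the left of $e_j$. Just to the right of $e_N$, we have $\delta=\psi_x\circ r$. Apply Lemma~\ref{l:neck} at $e_1,\dots,e_N$ in turn. It shows that the right germ of $\psi_x$ at $\rho$ inherits the regularity of $\psi$. This germ has the value $\psi(\rho)$ at $\rho$ and, if $\psi$ is smooth, the same Taylor series as $\psi$.
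\end{proof}

Assume now that no two exceptional equators of $g_1$ are twins, and let $0<\rho<r(x)$. Within the component of $\{r\geq\rho\}$ containing $x$, at least one side of $x$ has no exceptional equator with $r=\rho$. Lemma~\ref{l:chain} applies to the endpoint $a$ on that side, which is a regular point of $r$. Since $\chi$ is smooth (resp.\ analytic) near $a$, we conclude that
\begin{equation}\label{e:psi}
\psi_x\text{ is smooth (resp.\ analytic) on }[0,r(x)),\text{ for every }x\in(0,m).
\end{equation}
By~\eqref{e:TS}, condition (c) of Theorem~\ref{thmC} holds. Moreover, $E_1$ contains no interval, since any two points of such an interval would be exceptional twins. By Section~\ref{s:cont}, $h$ extends to a conjugacy which maps each $\Gamma_e$ onto $\Gamma_{\chi(e)}$. We check that it is smooth (resp.\ analytic) near $\{\sigma=x\}$ in three cases.

\smallskip
\emph{The profile is strictly monotone near $x$.} Choose $y$ close to $x$ with $r(y)>r(x)$. By~\eqref{e:mono} and~\eqref{e:psi}, Lemma~\ref{l:formula} applies to a neighborhood of $x$, with $\psi=\psi_y$. This case includes all the regular points of $r$. Every orbit outside $\Gamma_1$ passes over one of them, so $h$ is smooth (resp.\ analytic) outside $\Gamma_1$.

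\smallskip
\emph{The point $x$ is an isolated equator and a local minimum.} Choose $y_-<x<y_+$ close to $x$, and let $k_\pm$ correspond to $\psi_{y_\pm}$ by~\eqref{e:k}. On each side of $x$, the map $h$ is given by~\eqref{e:h} and~\eqref{e:smooth} with the respective function $k_\pm$, and both expressions are smooth on a full neighborhood of $\{\sigma=x\}$. By~\eqref{e:mono}, $k_+-k_-$ vanishes on $[0,r(x)^2]$, together with all its derivatives. On $\{\sigma=x\}$ we have $\zeta\leq r(x)^2$. So the two expressions agree to infinite order along this surface, and $h$ is smooth. In the analytic case, $k_+=k_-$.

\smallskip
\emph{The point $x$ is a non-degenerate local maximum.} The bands of level $r(x)-\epsilon$ around $x$, and hence those around $\chi(x)$, have length $O(\sqrt\epsilon)$. So $\chi(x)$ is a non-degenerate maximum too. In increasing Morse coordinates with $r_i=r(x)-z_i^2$, we have $z_2\circ\chi=z_1$. Thus $\delta$ is a smooth (resp.\ analytic) function of $z_1$. It is even by~\eqref{e:delta}, and is therefore a smooth (resp.\ analytic) function of $r$. Together with~\eqref{e:psi}, this shows that $\psi_x$ is smooth (resp.\ analytic) on the closed interval $[0,r(x)]$. By~\eqref{e:mono}, Lemma~\ref{l:formula} applies.

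\smallskip
Every isolated equator other than a degenerate local maximum falls under one of these cases. The same arguments apply to $h^{-1}$, which proves statement (ii) of Theorem~\ref{thmA}. Under the assumption of (i), there are no exceptional equators and the three cases cover $(0,m)$. The maxima of $r_2$ are non-degenerate by the third case, and its minima by Lemma~\ref{l:neck}. The proof of Theorem~\ref{thmA} is complete.

\begin{Remark}
Let $g$ be analytic with non-degenerate equators and profile $r$. For an analytic metric isospectral to $g$, the functions $\psi_x|_{[0,r(x)]}$ are analytic and agree near $0$, so they are restrictions of a single function. By Theorem~\ref{thmB}, the analytic metrics isospectral to $g$ are therefore exactly
\[
\bigl(1+r^2k(r^2)\,r'\bigr)^2\dd\sigma^2+r^2\dd\theta^2,
\]
where $k$ is analytic on $[0,\max r^2]$ and the expression in parentheses is positive. This is the counterpart of~\cite[Corollary D]{AM}.
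\end{Remark}

\section{Equators of odd order}\label{s:odd}

Here we assume that all the equators of $g_1$ have finite order, so that there are finitely many, and we complete the proof of Theorem~\ref{thmC}.

\begin{proof}[Proof that $(c)$ implies $(d)$]
Let $e$ have order $2l+1$, and put $\rho:=r(e)$. Choose $x$ close to $e$ with $R:=r(x)>\rho$. By~\eqref{e:mono}, we have $\delta=\psi\circ r$ between $e$ and $x$, where $\psi:=\psi_x$ is continuous on $[\rho,R]$ and smooth on $(\rho,R]$. For $y\in(\rho,R)$, formula~\eqref{e:TS} and Fubini's theorem give
\[
Q(y):=\int_y^R\frac{c\,T(x,c)}{\sqrt{c^2-y^2}}\,\dd c=\frac\pi2\int_y^Ru\,\psi'(u)\,\dd u.
\]
The function $T(x,\cdot)$ is bounded on $(\rho,R)$: near $\rho$ by (c), and elsewhere by~\eqref{e:TS}. The first expression for $Q$ then yields
\[
|Q(y)-Q(y_0)|\leq2\sup_{(\rho,R)}|T(x,\cdot)|\,\sqrt{y^2-y_0^2},\qquad\rho<y_0<y<R.
\]
By the second expression, $\frac2\pi Q(y)+y\psi(y)$ has the bounded derivative $\psi(y)$. So $\psi$ is H\"older continuous with exponent $\frac12$ on $[\rho,R]$. For $e+z$ between $e$ and $x$, we obtain
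\[
w:=\chi(e+z)-\chi(e)=z+O(|z|^{l+1/2}).
\]
Since $r'(e+z)=O(z^{2l})$, it follows that
\[
r_2(\chi(e)+w)=r(e+z)=r(e+w)+O(|w|^{3l+1/2})
\]
as $w\to0$ from one side. This gives (d).
\end{proof}

\begin{proof}[Proof that $(d)$ implies $(c)$]
Let $e$ have order $2l+1$, and put $\rho:=r(e)$. Since $3l\geq2l+1$, the equator $\chi(e)$ has the same order. The real $(2l+1)$-th roots $\nu_1(z)$ of $r(e+z)-\rho$ and $\nu_2(z)$ of $r_2(\chi(e)+z)-\rho$ are local diffeomorphisms, and (d) gives $\nu_2(z)=\nu_1(z)+O(z^{l+1})$. Hence
\[
\chi(e+z)-\chi(e)=\nu_2^{-1}(\nu_1(z))=z+O(z^{l+1})
\]
is smooth, and $\delta'(e+z)=O(z^l)$. If we write $\delta=\psi\circ r$ near $e$, then
\[
\psi'(r)=\delta'/r'=O(|z|^{-l})=O\bigl(|r-\rho|^{-l/(2l+1)}\bigr).
\]
So $\psi$ is mild at $\rho$.

By Lemma~\ref{l:chain}, each $\psi_x$ is then mild at every point of $(0,r(x))$. On a compact subinterval, it is thus absolutely continuous with derivative in $L^p$ for some $p>2$. The kernel of $T$ in~\eqref{e:TS}, extended by zero for $\rho\leq c$, depends continuously on $c>0$ in $L^{p'}$, because the conjugate exponent $p'$ is less than $2$. The part of the integral near $r(x)$ is continuous in $c<r(x)$ as well, since the kernel has no singularity there. So~\eqref{e:TS} extends $T(x,\cdot)$ continuously to $(0,r(x))$.
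\end{proof}

\section{Examples without continuous conjugacy}\label{s:ex}

We now prove Theorem~\ref{thmD}. The profile $r(x)=\sin x-\frac43\sin^3x+\frac45\sin^5x$ of $g_0$ is symmetric about $\frac\pi2$ and satisfies $r'(x)=\cos x\cos^22x$. Its critical points are a non-degenerate maximum at $\frac\pi2$ and two twins of order three at $\frac\pi4$ and $\frac{3\pi}4$. Put $c_*:=r(\frac\pi4)$. The metric $g_\varepsilon$ has the analytic profile $r\circ\chi_\varepsilon^{-1}$, where $\chi_\varepsilon(x)=x+\frac\varepsilon3\sin^3x$. All the bands of $r$ are symmetric about $\frac\pi2$, so $\chi_\varepsilon$ preserves their lengths. By Theorem~\ref{thmB}, the metrics are isospectral.

Let $\mathcal O$ be the set of the four orbits over $x=\frac\pi4$ and $x=\frac{3\pi}4$. They are the only periodic orbits which are the $\omega$-limit set of a different orbit. Hence
\[
M_\varepsilon:=\{\mu(\gamma)\mid\gamma\in\mathcal O,\ \mu\text{ is a weak limit of ergodic probability measures of }\phi^t_{g_\varepsilon}\}
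\]
is invariant under conjugacy. To compute this set, let $\mu_n\to\mu$ with $\mu_n$ ergodic. Each $\mu_n$ is carried by a level $\{C=c_n\}$, and $c_n$ converges. If $|c_n|\not\to c_*$, then $\mu$ gives no mass to $\mathcal O$. If $|c_n|=c_*$, then by Poincar\'e recurrence $\mu_n$ is carried by one orbit of $\mathcal O$. Up to subsequences and symmetry, there remains the case $c_*\neq c_n\to c_*$. Then $\mu_n$ lives on a regular torus, and by~\eqref{e:flow} its projection to the $x$-axis is the normalization of
\[
\bigl(1+\varepsilon\sin^2x\cos x\bigr)\frac{r(x)\,\dd x}{\sqrt{r(x)^2-c_n^2}}\qquad\text{on }\{r>c_n\}.
\]
The second factor is symmetric about $\frac\pi2$. Its total mass diverges, while its mass outside any neighborhood of $\{\frac\pi4,\frac{3\pi}4\}$ stays bounded. So $\mu$ is carried by the two orbits of $\mathcal O$ with $C=c_*$, with weights proportional to the values $1\pm\frac\varepsilon{2\sqrt2}$ of the first factor. We conclude that
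\[
M_\varepsilon=\Bigl\{0,\ \frac12-\frac\varepsilon{4\sqrt2},\ \frac12+\frac\varepsilon{4\sqrt2},\ 1\Bigr\}.
\]
This set determines $\varepsilon\in[0,1]$, and Theorem~\ref{thmD} follows.

\section{Forgetting the labels}\label{s:coarse}

In this section, we prove Theorem~\ref{thmE}. Its assumption says that the action functions of $g_1$, taken together, have the same tangent lines with slope in $2\pi\Q$ as those of $g_2$.

\begin{proof}[Proof of Theorem~\ref{thmE}\,$(i)$]
Let $A$ be the only action function of $g_1$, and let $B\colon(0,c^+)\to\R$ be that of the label $E_2$. Suppose that $E_2$ is not a point. Then $B'\to-\infty$ at $c^+$, so by Lemma~\ref{l:tangent} the set $F(A,B)$ accumulates at $c^+$. This forces $c^+=\max r_1$ and $B\to0$ at $c^+$. Hence $\max r_2\leq c^+=\min_{E_2}r_2$. So all the critical points of $r_2$ are global maxima, and $E_2$ is an interval and is the only label. Lemma~\ref{l:equal} gives $A=B$, and Lemma~\ref{l:abel} shows that $r_1$ and $r_2$ are equidistributed. Then $E_2$ has length zero, a contradiction.
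\end{proof}

Let $\MM\subset\RR$ be the open and dense set of metrics whose equators are non-degenerate and have pairwise distinct lengths. For $g\in\MM$, the labels form a finite binary tree with root $E$. Indeed, a label $Z$ is either a single local maximum, or is split by its shortest equator into a southern and a northern label, its \emph{children}. Sending a label to its shortest equator is a bijection onto $E$. So the numbers $c_Z^+$ are pairwise distinct, and the children of $Z$ are exactly the labels $Y$ with $c_Y^-=c_Z^+$.

We define $\RR_0$ as the set of those $g\in\MM$ which either have one equator, or for which none of the functions $A_Z''$ and $A_Z-A_Y$, $Y\neq Z$, has a zero of infinite order.

Every analytic $g\in\MM$ belongs to $\RR_0$. For $A_Z''$, this follows from Lemma~\ref{l:action}\,(iv). If $A_Z-A_Y$ has a zero of infinite order, then it vanishes on $I_Z\cap I_Y$, so $I_Z=I_Y$ and $Z=Y$. Approximating profiles by trigonometric polynomials, we deduce that $\RR_0$ is dense. On $\MM$ the tree is locally constant, and $c_Z^\pm$ and $A_Z$ depend continuously on $g$, the latter in $C^\infty_{\mathrm{loc}}$. So the existence of a zero of infinite order at distance at least $1/n$ from the ends of the domain is a closed condition. Hence $\RR_0$ is a dense $G_\delta$ set.

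The next lemma shows that the flow does not depend on which child is the southern one.

\begin{Lemma}\label{l:flip}
Let $Z$ be a label of $g\in\MM$. There is a metric $\tilde g\in\MM$ with the same tree and the same action functions, in which the order of the equators in $Z$ is reversed and the order of the others is unchanged, and there is a smooth equivariant diffeomorphism $H\colon T^1_gS^2\to T^1_{\tilde g}S^2$ with $H^*\alpha_{\tilde g}=\alpha_g$.
\end{Lemma}

\begin{proof}
Write $J_Z(c)=(a(c),b(c))$ and fix $c_1<c_2$ in $I_Z$. Let $\eta\colon I_Z\to[0,1]$ be smooth, equal to $0$ near $(c_Z^-,c_1]$ and to $1$ near $[c_2,c_Z^+)$. Define
\[
\tilde a(c_1)=a(c_1),\qquad\tilde a'=(1-\eta)a'-\eta b',\qquad\tilde b=\tilde a+b-a.
\]
Then $\tilde a'>0>\tilde b'$, and near $[c_2,c_Z^+)$ we have $(\tilde a,\tilde b)=(\kappa-b,\kappa-a)$ for a constant $\kappa$. We obtain a smooth profile by setting $\tilde r=r$ outside $J_Z(c_1)$, $\tilde r(\tilde a(c))=\tilde r(\tilde b(c))=c$ for $c\in[c_1,c_2]$, and $\tilde r(\sigma)=r(\kappa-\sigma)$ on $\kappa-J_Z(c_2)$. Corresponding bands have equal lengths. So $r$ and $\tilde r$ are equidistributed on them, and the action functions agree.

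We define equivariant diffeomorphisms preserving the Hilbert forms on three open invariant sets which cover $T^1_gS^2$. Each of them is onto the analogous set for $\tilde g$.

Let $U_0$ be the complement of $\{\sigma\in\overline{J_Z(c_1)},\ |C|\geq c_1\}$. An orbit in $U_0$ which enters $\overline{J_Z(c_1)}$ crosses it. By equidistribution, the crossing time and the change of longitude are the same for both metrics. So the identity on the vectors based outside $\overline{J_Z(c_1)}$ extends along the flows to a map $H_0$ on $U_0$.

On $U_2:=\{\sigma\in J_Z(c_2),\ |C|>c_2\}$, let $H_2$ be the differential of the isometry $(\sigma,\theta)\mapsto(\kappa-\sigma,\theta)$.

Let $U_1$ be the set of vectors whose band is some $J_Z(c)$. As in Section~\ref{s:away}, the assignment $(a(c),\theta,\beta)\mapsto(\tilde a(c),\theta,\beta)$, for $\sin\beta=0$, extends along the flows to a map $K$ on $U_1$ which preserves the Hilbert forms. Put $H_1:=K\circ G$, where
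\[
G(v):=f'(C)\cdot\phi_g^{f(C)-Cf'(C)}(v),\qquad C=C(v),\qquad f(C):=-\tfrac12\eta(|C|)A_Z(|C|).
\]
The map $G$ is a translation on each torus, and $G^*\alpha=\alpha+C\,\dd(f'(C))+\dd(f(C)-Cf'(C))=\alpha$.

On $U_0\cap U_1$, the map $G$ is the identity, so $H_0$ and $H_1$ agree on the southern turning vectors. On $U_1\cap U_2$, by Lemma~\ref{l:action}\,(i), $G$ flows for time $-\tau/2$ and rotates by $\sgn(C)\Theta/2$. It thus maps the turning vector $(b(c),\theta,\beta)$ to $(a(c),\theta,\beta)$, and both $H_1$ and $H_2$ send the former to $(\tilde a(c),\theta,\beta)$. Since the three maps intertwine the flows, they agree on the overlaps and define $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}\,$(ii)$]
By (i) and Theorem~\ref{thmA}, we may assume that both metrics have more than one equator. Then no action function is affine. The letter $Z$ will denote labels of $g_1$.

Let $B\colon I\to\R$ be an action function of $g_2$. The finitely many sets $F(A_Z,B)$ are closed in $I$, and pairwise disjoint since $g_1\in\RR_0$. By Lemma~\ref{l:tangent}, their union $F$ contains the non-empty set $\{B''\neq0\}$. At a point of $F$, the function $B''$ does not vanish to infinite order, so it is non-zero on a punctured neighborhood. Hence $F$ is open. By connectedness, $I=F(A_Z,B)$ for a single $Z$, and then $I=I_Z$ and $B=A_Z$.

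Let $n_Z$ be the number of labels of $g_2$ with action function $A_Z$. It is finite, because bands of the same level are disjoint and the action of a band is at most twice its length. So $g_2$ has finitely many labels. We can now apply Lemma~\ref{l:tangent} with the roles of the metrics exchanged, and since $g_1\in\RR_0$ we find $n_Z\geq1$ for all $Z$. Moreover $n_{E_1}=1$, because only the label $E_2$ has a domain starting at $0$. The total actions
\[
\mathcal A_i(c):=2\int_0^{m_i}\sqrt{(1-c^2/r_i^2)_+}\,\dd\sigma
\]
are continuous. At regular values $c$, they equal $\sum A_Z(c)$ and $\sum n_ZA_Z(c)$ respectively, summed over the labels with $c\in I_Z$. If $Z$ has children $Z'$ and $Z''$, continuity at $c_Z^+$ gives the relations
\[
A_Z=A_{Z'}+A_{Z''},\qquad n_ZA_Z=n_{Z'}A_{Z'}+n_{Z''}A_{Z''}
\]
between the one-sided limits there, which are positive. So $n_Z=1$ implies $n_{Z'}=n_{Z''}=1$. By induction, all the $n_Z$ equal $1$, and $\mathcal A_1=\mathcal A_2$.

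By Lemma~\ref{l:abel}, $r_1$ and $r_2$ are equidistributed. Thus the sets $\{|r_2-\rho|\leq\epsilon\}$ have measure $O(\sqrt\epsilon)$, which rules out degenerate critical points. The equators of $g_2$ with $r_2=\rho$ lie in labels whose domain ends at $\rho$, and there is only one such label. If it is not a single point, these equators are $N\geq1$ local minima, and $N+1$ labels have a domain starting at $\rho$. So $N=1$, and $g_2\in\MM$.

The bijection between the labels of $g_1$ and $g_2$ preserves the domains of the action functions, and hence the trees. We apply Lemma~\ref{l:flip} to $g_2$, treating parents before children, at each label whose children are not in the same order as for $g_1$. After finitely many steps, the induced bijection between the equators is increasing. The resulting metric is isospectral to $g_1$, and Theorem~\ref{thmA}\,(i) concludes the proof.
\end{proof}

\begin{Remark}\label{r:needed}
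The labels cannot be dropped from Theorem~\ref{thmA}\,(i). Take a smooth profile whose critical points are four non-degenerate maxima and three minima $e_j$, with $r=\rho+(\sigma-e_j)^2$ near $e_j$. Let $J_1,\dots,J_4$ be the bands of level $\rho$, from south to north. Let $\Lambda_j$ be the set of lengths of the prime closed geodesics in $J_j$ with $|C|>\rho$. Apart from the length of the equator, it consists of critical values of the functions $qA_Z(c)+2\pi pc$, so it has measure zero. Choosing the heights of the maxima one after the other, we can thus make the four sets $\Lambda_j$ distinct.

Exchanging the pieces of the profile over $J_2$ and $J_3$ gives a smooth metric with the same action functions, and hence the same sets $\LL(p,q)$. For both flows, the closure of the set of non-recurrent vectors is $\{|C|=\rho\}$, and its complement has nine components. Call two of them adjacent if their closures meet. Only $\{|C|<\rho\}$ is adjacent to all the others, and the remaining eight form two chains. The sets of minimal periods along each chain are $\Lambda_1,\Lambda_2,\Lambda_3,\Lambda_4$ for one metric and $\Lambda_1,\Lambda_3,\Lambda_2,\Lambda_4$ for the other. So the flows are not conjugate.
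\end{Remark}

\appendix

\section{Tangent lines to finitely many graphs}\label{s:app}

A $C^2$ function on a given interval is determined by its tangent lines. This is~\cite[Theorem A.1]{AM}, and earlier results of Horwitz and Richardson are discussed there. We need a local version for several graphs with unknown domains. As in~\cite{AM}, the tools are the Legendre transform and Sard's theorem.

\begin{Lemma}\label{l:tangent}
Let $f,f_1,\dots,f_n$ be smooth functions on bounded open intervals, with finite limits at the endpoints. Assume that each tangent line to the graph of $f$ with slope in $2\pi\Q$ is tangent to the graph of some $f_j$. Then every open interval $I$ on which $f''\neq0$ contains a point at which some $f-f_j$ is defined and vanishes to infinite order.
\end{Lemma}

\begin{proof}
Every tangent line of $f|_I$ is a limit of tangent lines with slope in $2\pi\Q$. By compactness, it is tangent to the graph of some $f_j$, or it passes through one of the $2n$ endpoints of these graphs. Since $f|_I$ is strictly convex or concave, the second case occurs for at most $4n$ lines. Apply Sard's theorem to the functions $f_j'$. It shows that, for almost every slope in $f'(I)$, the tangent line touches the graph of some $f_j$ at a point where $f_j''\neq0$.

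The sets $\{f_j''\neq0\}$ have countably many components. So there are an index $j$ and a component $I'$ such that the Legendre transforms of $f|_I$ and $f_j|_{I'}$ agree on an uncountable set. These transforms are smooth, and at a non-isolated point $y$ of that set they have the same Taylor series. Their derivatives are the inverses of $f'|_I$ and $f_j'|_{I'}$. Hence the point $c=(f'|_I)^{-1}(y)$ lies in $I'$, the functions $f'$ and $f_j'$ have the same Taylor series at $c$, and $f(c)=f_j(c)$.
\end{proof}

\end{document}
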